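\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\K}{\mathscr K}
\newcommand{\R}{\mathbb R}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[Robin concavity on convex $C^{2,\gamma}$ domains]{Large-Parameter Robin Concavity on Convex $C^{2,\gamma}$ Domains and Its Failure in $C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
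Let $\Omega\subset\R^n$ be a bounded convex $C^{2,\gamma}$ domain, $0<\gamma<1$. For the Laplacian and the $2$-Hessian operator, we prove that the Robin torsion function is strictly $\frac12$-concave and the Robin ground state is strictly log-concave when the Robin parameter is large. Uniform convexity is not assumed. For the Laplacian there is no curvature condition. For the $2$-Hessian operator we require, at each boundary point, one positive principal curvature in the torsion problem and two in the eigenvalue problem. The $C^{2,\gamma}$ regularity of the Dirichlet eigenfunction, previously a hypothesis, is proved. The regularity of the domain is optimal in the H\"older scale: each concavity statement fails, for arbitrarily large parameters, on some uniformly convex $C^2$ domain. In particular, the conjecture of Andrews, Clutterbuck and Hauer is true for $C^{2,\gamma}$ domains and false for $C^2$ domains.
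\end{abstract}
\maketitle

\section{Introduction}

The Dirichlet torsion function of a convex domain has a concave square root, and the Dirichlet ground state is log-concave \cite{ML,Ken,BL}. Andrews, Clutterbuck and Hauer \cite{ACH} found that the Robin ground state can lose this property when the parameter is small. They conjectured that on each bounded convex domain it is log-concave for all sufficiently large parameters. Crasta and Fragal\`a \cite{CF} proved this, and its analogue for torsion, on uniformly convex $C^m$ domains with $\lfloor m-n/2\rfloor\ge4$, and asked whether less regularity suffices. Ye and Zhang \cite{YZ} reached uniformly convex $C^{3,1}$ domains.

For the $2$-Hessian operator, the Dirichlet concavity theorems are due to Ma--Xu \cite{MX}, Liu--Ma--Xu \cite{LMX} and Salani \cite{Salani} when $n=3$, and to Li--Ma--Qiu--Salani \cite{LMQS} when $n\ge4$. The last paper also gives a counterexample for the $3$-Hessian operator. For solvability at a fixed Robin parameter on uniformly convex domains, see \cite{MQ,Lyu2}.

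The work closest to ours is that of Shi, Sun and Zhang \cite{SSZ}. They proved large-parameter concavity for the $2$-Hessian operator on uniformly convex $C^{3,\gamma}$ domains. Their spectral theorem assumes that the Dirichlet eigenfunction exists and lies in $C^{2,\gamma}(\bOm)$. On \emph{smooth} uniformly convex domains this follows from a theorem of Qiu and Yan \cite{QY}. We remove this assumption, go beyond uniform convexity, and determine the boundary regularity that is needed.

Let $k\in\{1,2\}$ and $n\ge k+1$. Write $\sigma_1(A)=\tr A$ and $\sigma_2(A)=\frac12((\tr A)^2-|A|^2)$, and let $\Gamma_k=\{A:\sigma_j(A)>0\text{ for }j\le k\}$. With $\nu$ the outer normal and $\alpha>0$, we consider
\begin{gather}
\sigma_k(D^2u)=1\ \text{ in }\Omega,\qquad u_\nu+\alpha u=0\ \text{ on }\dOm,\tag{$R_\alpha$}\label{R}\\
\sigma_k(D^2\varphi)=\lambda(-\varphi)^k\ \text{ in }\Omega,\qquad \varphi_\nu+\alpha\varphi=0\ \text{ on }\dOm,\qquad\int_\Omega(-\varphi)^{k+1}=1.\tag{$E_\alpha$}\label{E}
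\end{gather}
Solutions are always required to be negative in $\Omega$ and admissible, that is, to have Hessian in $\Gamma_k$ there. A classical solution is one in $C^2(\bOm)$. The solutions with zero Dirichlet data are denoted by $U$ and $(\lambda_D,\varphi_D)$. We abbreviate $\|\cdot\|_{j,\beta}=\|\cdot\|_{C^{j,\beta}}$.

\begin{theorem}[Power concavity]\label{thm:T}
Let $0<\beta<\gamma<1$ and let $\Omega\subset\R^n$ be a bounded convex $C^{2,\gamma}$ domain. If $k=2$, suppose that $\dOm$ has positive mean curvature. Then $U$ exists and belongs to $C^{2,\gamma}(\bOm)$. There are $\alpha_0,C,c>0$ such that for $\alpha\ge\alpha_0$ problem \eqref{R} has a unique classical solution $u_\alpha$, and
\begin{gather*}
\|u_\alpha-U\|_{1,\beta}\le C\alpha^{-1},\qquad \|u_\alpha-U\|_{2,\beta}\le C\alpha^{\beta-\gamma},\\
D^2[-\sqrt{-u_\alpha}]\ge c\sqrt{-u_\alpha}\,I\quad\text{on }\bOm.
\end{gather*}
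\end{theorem}

\begin{theorem}[Log-concavity]\label{thm:E}
Let $0<\beta<\gamma<1$ and let $\Omega\subset\R^n$ be a bounded convex $C^{2,\gamma}$ domain. If $k=2$, suppose that at least two principal curvatures are positive at each point of $\dOm$. Then $(\lambda_D,\varphi_D)$ exists and $\varphi_D\in C^{2,\gamma}(\bOm)$. There are $\alpha_0,C,c>0$ such that for $\alpha\ge\alpha_0$ problem \eqref{E} has a unique classical solution $(\lambda_\alpha,\varphi_\alpha)$, and
\begin{gather*}
\|\varphi_\alpha-\varphi_D\|_{1,\beta}+|\lambda_\alpha-\lambda_D|\le C\alpha^{-1},\qquad \|\varphi_\alpha-\varphi_D\|_{2,\beta}\le C\alpha^{\beta-\gamma},\\
D^2[-\log(-\varphi_\alpha)]\ge cI\quad\text{on }\bOm.
\end{gather*}
\end{theorem}

The two main theorems of \cite{SSZ} follow, without the extra spectral hypothesis.

\begin{corollary}\label{cor}
If in addition $\Omega$ is uniformly convex, then $D^2[-\sqrt{-u_\alpha}]\ge cI$ for large $\alpha$. If $\dOm\in C^{3,\gamma}$, convex or uniformly convex as above, then $\|u_\alpha-U\|_{2,\gamma}$ and $\|\varphi_\alpha-\varphi_D\|_{2,\gamma}$ are $O(\alpha^{-1})$.
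\end{corollary}

We call $-\sqrt{-u}$ and $-\log(-\varphi)$ the \emph{transforms} of the respective solutions. One cannot take $\gamma=0$, and no value of $\alpha$ works for all domains.

\begin{theorem}[Failure in $C^2$]\label{thm:C}
Fix $k\in\{1,2\}$, $n\ge k+1$, and one of the problems \eqref{R}, \eqref{E}. Every $C^2$ neighborhood of the unit ball contains
\begin{enumerate}
\item[(i)] for each $\alpha>0$, a smooth uniformly convex domain on which the problem has a smooth solution whose transform is not convex;
\item[(ii)] a uniformly convex $C^2$ domain on which, for some sequence $\alpha_j\to\infty$, no solution in $C^1(\bOm)\cap C^2(\Omega)$ has a convex transform.
\end{enumerate}
\end{theorem}

For $k=1$ the weak solutions on a $C^2$ domain belong to the class in (ii). Thus the conjecture of \cite{ACH} holds for every convex $C^{2,\gamma}$ domain and fails for some uniformly convex $C^2$ domain. For $k=2$ we do not treat boundary points that violate the curvature conditions; see Remark~\ref{rem:open}.

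Near a flat part of the boundary, the available convexity in terms of $D^2u$ is only of order $\alpha^{-1}$, whereas the $C^2$ distance to the Dirichlet solution may be much larger. We therefore compare with a different problem, in which the boundary condition is
\begin{equation}\label{eq:aux}
|Du|+\alpha u=0\quad\text{on }\dOm.
\end{equation}
For the logarithmic transform $v$ this reads $|Dv|=\alpha$, a condition familiar from the second boundary value problem \cite{Urbas}. It does not contain $\nu$, so it can be differentiated twice without differentiating the curvature. A maximum principle then gives convexity for the auxiliary solution, which turns out to be within $o(\alpha^{-1})$ of the Robin solution in $C^2$.

Section~\ref{sec:D} contains the Dirichlet and linear estimates. In Section~\ref{sec:branch} we construct the Robin and auxiliary solutions, following the contraction scheme of \cite{SSZ}. Concavity is proved in Section~\ref{sec:conc} and Theorem~\ref{thm:C} in Section~\ref{sec:ex}. Section~\ref{sec:rem} collects remarks.

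\section{Dirichlet regularity and linear Robin estimates}\label{sec:D}

\subsection{Notation and algebraic identities}
We write $A:B=\tr(AB)$, $A[\xi,\eta]=\xi^TA\eta$, $A[\xi]=A[\xi,\xi]$, $T_0(A)=I$ and $T_1(A)=(\tr A)I-A$. The distance to $\dOm$ is $d$, the second fundamental form is $\II\ge0$, and $\nabla_T$ is the tangential gradient.

The two problems are treated together. For a solution $u$ of either one, put
\[
w=-u,\qquad f=\sigma_k(D^2u),\qquad a=T_{k-1}(D^2u),\qquad \K[u]=D^2u+p\,\frac{Du\otimes Du}{w},
\]
where $p=\frac12$ for torsion and $p=1$ for eigenfunctions. The Hessian of the transform is $\K[u]/(2\sqrt w)$ or $\K[u]/w$, respectively. The linearized operator is
\[
\mathcal L_u(z,\ell)=a:D^2z+k\lambda w^{k-1}z-\ell w^k .
\]
In the torsion case it is just $a:D^2z$, and $\lambda$, $\ell$ and all integral constraints are to be omitted throughout. The Dirichlet solution is called $u_D$ in both cases.

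We shall use the identities
\begin{equation}\label{eq:alg}
\begin{gathered}
\sigma_k(A)-\sigma_k(B)=T_{k-1}\Bigl(\frac{A+B}2\Bigr):(A-B),\\
\sigma_2\begin{pmatrix}A&b\\b^T&r\end{pmatrix}=\sigma_2(A)+r\tr A-|b|^2.
\end{gathered}
\end{equation}
For $A\in\overline\Gamma_2$ we have $|A|\le\tr A$. Consequently $T_1(A)\ge0$ and $(\tr A)T_1(A)\ge\sigma_2(A)I$, and $T_1(A)>0$ exactly when $A$ has rank at least two. The quadratic form $\sigma_2$ is Lorentzian. Hence, for $A\in\Gamma_2$, it is negative definite on $\{X:T_1(A):X=0\}$, and
\begin{equation}\label{eq:G}
4\sigma_2(A)\sigma_2(X)\le(T_1(A):X)^2\quad\text{for all symmetric }X,
\end{equation}
with $T_1(A):X\ge0$ if $X\in\overline\Gamma_2$. If $F=0$ on $\dOm$ and $\tau$ is tangential, then
\begin{equation}\label{eq:bd}
F_{\tau\tau}=F_\nu\,\II[\tau],\qquad F_{\tau\nu}=\partial_\tau(F_\nu).
\end{equation}

\begin{lemma}[Uniqueness]\label{lem:uniq}
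Let $u$ be a classical Dirichlet or Robin solution with $a>0$ on $\bOm$. Then it is the only classical solution. If $z\in C^1(\bOm)\cap C^2(\Omega)$ satisfies the same boundary condition and $\mathcal L_u(z,\ell)=0$, then $z=0$ in the torsion case, and $\ell=0$, $z\in\R w$ in the spectral case.
\end{lemma}
\begin{proof}
For torsion use \eqref{eq:alg} and the maximum principle. In the spectral case, Hopf's lemma shows that $w>0$ on $\bOm$ (Robin) or $w\ge cd$ (Dirichlet). We may assume $\ell\ge0$. Let $t$ be least with $\zeta=tw-z\ge0$. Since $\mathcal L_u(w,0)=0$, we get $a:D^2\zeta\le0$. If $\zeta\not\equiv0$, the strong maximum principle and Hopf's lemma give $\zeta\ge cw$, contrary to the choice of $t$. So $z=tw$ and $\ell=0$.

For two eigenpairs, labelled so that $\lambda'\le\lambda$, apply the same argument to $\zeta=tw-w'$. By \eqref{eq:alg} it is a supersolution of a uniformly elliptic equation.
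\end{proof}

\subsection{The Dirichlet solutions}
We need a Liouville theorem in $\R^n_+=\{x_n>0\}$. A related classification, for positive definite $A$, is proved by a different method in \cite{QY}.

\begin{lemma}\label{lem:liou}
Let $A\ge0$ be an $(n-1)\times(n-1)$ matrix of rank at least two. Let $\phi\in C^1(\overline{\R^n_+})$ have bounded Hessian and be concave in $x'$, with $\phi(x',0)=0$ and $D\phi(0)=0$. If $(A\oplus0)+D^2\phi\in\partial\Gamma_2$ almost everywhere, then $\phi$ is a quadratic polynomial.
\end{lemma}
\begin{proof}
The hypotheses are preserved under locally uniform limits with a common Hessian bound, because $\overline\Gamma_2$ is convex and $2\times2$ minors are weakly continuous. The function $g=\phi_n(\cdot,0)$ is concave and Lipschitz, and $|\phi-x_ng|\le Cx_n^2$.

Suppose first that $g=b\cdot x'$. Then $\phi-x_nb\cdot x'$ is concave and bounded in $x'$, so it depends only on $x_n$. By \eqref{eq:alg},
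\[
\phi=P_b:=x_n\,b\cdot x'+\frac{|b|^2-\sigma_2(A)}{2\tr A}\,x_n^2 .
\]

Suppose next that $g$ is positively homogeneous of degree one. Choose $e\ne0$ at which $g$ is differentiable, and put $b=Dg(e)$. The function $t\mapsto\phi(x'+te,x_n)-tx_ng(e)$ is concave and bounded on $[0,\infty)$, hence nondecreasing. Its limit falls under the first case and equals $P_b$. So $P_b-\phi\ge0$. The matrix $(A\oplus0)+D^2P_b\in\overline\Gamma_2$ has rank at least two. By \eqref{eq:alg}, $P_b-\phi$ therefore solves a uniformly elliptic linear equation with bounded coefficients. It vanishes with its gradient at $0$, so Hopf's lemma gives $\phi=P_b$.

In general, apply the second case to a limit of $R^{-2}\phi(Rx)$ as $R\to\infty$. It shows that $g_\infty=\lim R^{-1}g(R\,\cdot)$ is linear. Concavity gives $g(x'+y')\ge g(x')+g_\infty(y')$ for all $x',y'$. Hence $g$ is linear, and the first case applies.
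\end{proof}

For positive densities, global H\"older estimates of the Hessian on $C^3$ domains are due to Lyu \cite{Lyu1}. The main point of the next proof is a mixed derivative estimate that needs only $C^{2,\gamma}$.

\begin{proposition}\label{prop:D}
Under the hypotheses of Theorem~\ref{thm:T} or~\ref{thm:E}, the Dirichlet problem has a solution $u_D\in C^{2,\gamma}(\bOm)\cap C^\infty(\Omega)$. It satisfies $q:=(u_D)_\nu>0$ on $\dOm$, $T_{k-1}(D^2u_D)>0$ on $\bOm$, and $\K[u_D]>0$ in $\Omega$.
\end{proposition}
\begin{proof}
For $k=1$ this is classical \cite{GT,BL,Ken,KL}. Let $k=2$. Mollify the gauge function of $\Omega$ over $SO(n)$ and add a small multiple of $|x|$. This gives smooth uniformly convex domains which converge to $\Omega$ in $C^2$ and are bounded in $C^{2,\gamma}$. On them the solutions exist and are smooth up to the boundary, by \cite{CNS} for torsion and by \cite[Theorem~6.2]{Wang} and \cite[Theorem~1.1]{QY} for eigenfunctions.

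We prove uniform estimates for these solutions, omitting the index and writing $L=a:D^2$. Eigenfunctions are normalized for now by $\max w=1$. Comparison with balls bounds $\lambda$ and $\max w$ above and below.

\step{Step 1: a barrier and the gradient bounds.}
Near the boundary, $-D^2d$ is bounded and nonnegative, has trace at least $c$, and annihilates $Dd$. Fix $s_0>0$ and put $\underline u_s=-sd+Nd^2$ for $s\ge s_0$. If $d\le r_0\le s_0/(4N)$, then
\[
D^2\underline u_s\ge-\tfrac12s_0D^2d+2N\,Dd\otimes Dd .
\]
Choose $N$ large, and then $r_0,\varepsilon\in(0,1)$ small, so that $D^2\underline u_s-4\varepsilon I$ lies in $\Gamma_2$ and has $\sigma_2\ge\max f$. Since $Lu=2f$, \eqref{eq:G} gives
\begin{equation}\label{eq:bar}
L\Psi^s\le-2\tr a\quad\text{in }\{d<r_0\},\qquad \Psi^s:=\varepsilon^{-1}(u-\underline u_s)+|x|^2 .
\end{equation}
(Barriers of this form go back to \cite{Guan}.) In particular $u\ge\underline u_s$ there for large $s$, so $w\le Cd$.

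The interior gradient estimate \cite[Theorem~4.1]{Wang} bounds $|Du(0)|$ for an admissible solution in $B_1$ in terms of $\sup|u|$ and the Lipschitz norm of $\sqrt f$ as a function of $(x,u)$. Applied to $u(x+d\,\cdot)/d$, it gives $|Du|\le C$. Thus the superharmonic function $w$ is bounded below on a ball of fixed size. It follows that $w\ge cd$ and $c\le q\le C$. From now on $s_0$ is this lower bound for $q$.

\step{Step 2: the Hessian bound.}
For a unit vector $\xi$, differentiating twice and using \eqref{eq:G} gives
\begin{equation}\label{eq:sub}
Lu_{\xi\xi}\ge2\sqrt f\,(\sqrt f)_{\xi\xi}\ge-C\tr a,
\end{equation}
because $\tr a=(n-1)\Delta u\ge|D^2u|$. So $\Delta u+C|x|^2$ is a subsolution. Put $\Lambda=1+\max_{\dOm}|\nabla_Tq|$. By \eqref{eq:alg} and \eqref{eq:bd}, $|D^2u|\le C\Lambda^2$ on $\dOm$, and hence on $\bOm$.

Place the origin at a boundary point and write the domain locally as $x_n>h(x')$, with $Dh(0)=0$. As in \cite{CNS}, differentiate along a rigid motion:
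\[
\zeta=u_1+\sum_{i<n}h_{1i}(0)(x_iu_n-x_nu_i).
\]
Then $|\zeta|\le C$ and $|L\zeta|\le C\sqrt f\le C\tr a$. Also $\zeta_n(0)=u_{1n}(0)$, and $|\zeta|\le C|x|^{1+\gamma}$ on $\dOm$. For a large fixed $s$, the function $\Psi_*=\Psi^s$ satisfies $|x|^2\le\Psi_*\le C|x|$ in $\Omega\cap B_{r_0}$.

For $r\le r_0$ let
\[
\mu_r=\min\{\Lambda r,1\}\ge r,\qquad D_r=\{x\in\Omega:|x|<r,\ \mu_rd<r^2\}.
\]
In $D_r$ we have $|u+q(0)d|\le C\mu_rd$. This is clear if $\mu_r=1$. Otherwise $d<r/\Lambda$, and Taylor expansion along the normal gives the bound $C\Lambda rd+C\Lambda^2d^2$. Hence, for $s=q(0)+C_1\mu_r$ with $C_1$ large,
\[
\mu_rd\le u-\underline u_s\le C\mu_rd\quad\text{in }D_r .
\]
In particular $\Psi^s\ge r^2$ on $\Omega\cap\partial D_r$. Define $\Psi_r=\min\{\Psi^s,r^2\}$ in $D_r$ and $\Psi_r=r^2$ elsewhere. This is a continuous viscosity supersolution of $L$. It equals $\min\{|x|^2,r^2\}$ on $\dOm$, and $\Psi_r(te_n)\le C\mu_rt$ for $0<t<r_0$.

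With $r_j=2^{-j}r_0$, the maximum principle in $\Omega\cap B_{r_0}$ now gives
\[
|\zeta|\le C\Psi_*+C\sum_{j\ge0}r_j^{\gamma-1}\Psi_{r_j}.
\]
Evaluate at $te_n$, divide by $t$, and let $t\to0$. We obtain
\[
|u_{1n}(0)|\le C+C\sum_{j\ge0}r_j^{\gamma-1}\min\{\Lambda r_j,1\}\le C\Lambda^{1-\gamma}.
\]
The boundary point and the tangential direction were arbitrary. So $\Lambda\le C\Lambda^{1-\gamma}$, and $|D^2u|\le C$.

\step{Step 3: uniform ellipticity.}
We have $a\ge cfI$, which suffices for torsion. For eigenfunctions we follow the blow-up strategy of \cite{QY}. Suppose that the least eigenvalue of $a$ tends to zero along some sequence of solutions $u_j$ and interior points. The distances $d_j$ of these points to the boundary tend to zero. Choose coordinates as in Step 2 so that the points are $d_je_n$.

Let $\xi\perp e_n$ be a unit vector. On the boundary, $u_{\xi\xi}\le q(0)\II_0[\xi]+C|x|^\gamma$. By \eqref{eq:sub} and the barrier $C(\Psi_*+\Psi_*^{\gamma/2})$,
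\[
u_{\xi\xi}\le q(0)\II_0[\xi]+C|x|^{\gamma/2}\quad\text{in }\Omega\cap B_{r_0}.
\]
Therefore a subsequence of $\hat u_j=d_j^{-2}\bigl(u_j(d_jx)+q_j(0)d_jx_n\bigr)$ converges to $\frac12A[x']+\phi$, where $A=\lim q_j(0)\II_0$ and $\phi$ satisfy the hypotheses of Lemma~\ref{lem:liou}. The limit is thus a quadratic polynomial $Q$ with $D^2Q\in\partial\Gamma_2$ and $T_1(D^2Q)>0$.

We use the following consequence of Savin's theorem \cite{Savin}, proved in \cite[Theorem~3.1(ii)]{QY}. Suppose admissible solutions of $\sigma_2(D^2\hat u_j)=\rho_j^2(b_jx_n-\rho_j\hat u_j)^2$, with $\rho_j\downarrow0$ and $c\le b_j\le C$, converge uniformly on $B_{1/4}(e_n)$ to such a $Q$. Then $D^2\hat u_j(e_n)\to D^2Q$. This applies with $\rho_j=\lambda_j^{1/4}d_j$ and $b_j=\lambda_j^{1/4}q_j(0)$, and contradicts the choice of the points. Hence $a\ge cI$.

\step{Step 4: H\"older continuity of the Hessian.}
The equation says that $\Delta u=(|D^2u|^2+2f)^{1/2}$. For a small fixed $c$, the function $u$ therefore solves
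\[
\min\bigl\{(I-P):D^2u-s\sqrt{2f}\ :\ |P|^2+s^2\le1,\ I-P\ge cI\bigr\}=0,
\]
the minimum being attained at $I-P=a/\Delta u$. This is a uniformly elliptic Bellman equation with Lipschitz free terms. The global estimate for such equations on $C^{2,\gamma}$ domains \cite{Saf} bounds $\|u\|_{2,\beta_0}$ for some $\beta_0>0$.

On a ball of radius $r$ about $x_0\in\bOm$, with $A_0=D^2u(x_0)$, we have
\[
T_1(A_0):D^2u=f+\sigma_2(A_0)-\sigma_2(D^2u-A_0).
\]
The $C^\gamma$ seminorm of the last term is at most $Cr^{\beta_0}[D^2u]_\gamma$. For small $r$ it is absorbed in the linear Schauder estimate. Thus $\|u\|_{2,\gamma}\le C$, and we may pass to the limit.

\step{Step 5: convexity.}
On smooth uniformly convex domains the transforms are convex; see \cite{MX,LMX} and \cite[Theorems~1.1 and~1.3]{LMQS}. So the transform $v$ of $u_D$ is convex. For an admissible solution of either equation with convex transform, $D^2v$ has constant rank; see \cite[Lemma~1]{MX}, \cite[Theorem~2.1]{LMX} and \cite[Theorems~4.1 and~6.2]{LMQS}. As observed in \cite{SSZ}, $v-y\cdot x$ has an interior minimum for all small $y$. Hence $Dv(\Omega)$ contains a ball, and the rank is $n$.
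\end{proof}

\subsection{A uniform Schauder estimate and the augmented inverse}
The next two lemmas are versions, for less regular domains and data, of the linear estimates in \cite[Section~2]{SSZ}.

\begin{lemma}\label{lem:sch}
Let $\Omega$ be a bounded $C^{2,\beta}$ domain, let $a\in C^{0,\beta}(\bOm)$ be uniformly elliptic, and let $e\in C^{1,\beta}(\dOm;\R^n)$ satisfy $e\cdot\nu\ge c>0$. For $\alpha\ge1$ and $z\in C^{2,\beta}(\bOm)$,
\[
\|z\|_{2,\beta}\le C\bigl(\|a:D^2z\|_{0,\beta}+\|z_e+\alpha z\|_{C^{1,\beta}(\dOm)}+\|z\|_\infty\bigr),
\]
where $C$ depends only on $\Omega$, $\beta$ and the stated bounds for $a$ and $e$.
\end{lemma}
\begin{proof}
Multiplication by $\alpha$ commutes with cutoffs and with changes of variables. By the usual freezing of coefficients, it therefore suffices to prove
\[
[D^2z]_\beta\le C([F]_\beta+[D'g]_\beta),\qquad F=a:D^2z,\quad g=z_e+\alpha z,
\]
for constant $a,e$ and compactly supported $z$ in a half-space. Here $D'$ is the tangential gradient.

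Let $z_1$ be the Dirichlet Green potential of $F$, so that $[D^2z_1]_\beta\le C[F]_\beta$. Then $z_2=z-z_1$ solves the homogeneous equation, decays at infinity, and has Robin datum $g_2=g-(z_1)_e$. Apply the maximum principle to $D'z_2(\cdot+y)-D'z_2$ with $y$ tangential. On the boundary, where $z=z_2$, it gives
\[
\alpha[D'z]_\beta\le C[D'g_2]_\beta\le C([F]_\beta+[D'g]_\beta).
\]
The Schauder estimate for the oblique condition $z_e=g-\alpha z$ \cite[Section~6.7]{GT} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $0<\beta\le\gamma$. For large $\alpha$ the operator
\[
\mathcal A_\alpha(z,\ell)=\Bigl(\mathcal L_{u_D}(z,\ell),\ z_\nu+\alpha z,\ \int_\Omega(-u_D)^kz\Bigr)
\]
is an isomorphism from $C^{2,\beta}(\bOm)\times\R$ onto $C^{0,\beta}(\bOm)\times C^{1,\beta}(\dOm)\times\R$, and $\|\mathcal A_\alpha^{-1}\|\le C$.
\end{lemma}
\begin{proof}
The operator is Fredholm of index zero. Suppose that $\alpha_j\to\infty$, $\|z_j\|_{2,\beta}+|\ell_j|=1$ and $\mathcal A_{\alpha_j}(z_j,\ell_j)\to0$. By Lemma~\ref{lem:sch}, a subsequence converges in $C^2\times\R$ to a nonzero pair $(z,\ell)$. This pair satisfies $\mathcal L_{u_D}(z,\ell)=0$, $z=0$ on $\dOm$, and $\int(-u_D)^kz=0$. That contradicts Lemma~\ref{lem:uniq}.
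\end{proof}

\section{The Robin and auxiliary solutions for large parameters}\label{sec:branch}

Fix $0<\beta<\gamma$. Constants in this section and the next are independent of large $\alpha$.

\begin{proposition}\label{prop:branch}
For large $\alpha$ there is a unique classical Robin solution $u_\alpha$. There is also a solution $\tilde u_\alpha$ of the same interior problem, with its own eigenvalue, under the boundary condition \eqref{eq:aux}. Both functions satisfy
\begin{equation}\label{eq:basic}
\|u-u_D\|_{2,\beta}\le C\alpha^{\beta-\gamma},\qquad cI\le a\le CI,\qquad c\le\frac{w}{d+\alpha^{-1}}\le C .
\end{equation}
Moreover,
\begin{gather}
\|u_\alpha-\tilde u_\alpha\|_{2,\beta}\le C\alpha^{-1+\beta-\gamma},\label{eq:close}\\
\|u_\alpha-u_D\|_{1,\beta}+|\lambda_\alpha-\lambda_D|\le C\alpha^{-1}.\label{eq:rate}
\end{gather}
\end{proposition}
\begin{proof}
Write $u=u_D+z$, $\lambda=\lambda_D+\ell$ and $Z=(z,\ell)$. The two problems become
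\[
\mathcal A_\alpha Z=\mathcal R(Z)-(0,q,0)\qquad\text{and}\qquad\mathcal A_\alpha Z=\mathcal R(Z)-(0,q+\mathcal N(z),0).
\]
Here $\mathcal R$ collects the terms of degree at least two in the equation and the normalization, and
\[
\mathcal N(z)=|Du|-u_\nu=\frac{|\nabla_Tz|^2}{|Du|+u_\nu}.
\]
Near $Z=0$, the maps $\mathcal R$ and $\mathcal N$ are $C^1$ between the spaces of Lemma~\ref{lem:inv}. They do not depend on $\alpha$, and they vanish at $0$ together with their derivatives.

Extend $q$ to a $C^{1,\gamma}$ function and mollify it at scale $\alpha^{-1}$. The result $Q$ satisfies $\|Q-q\|_{1,\beta}+\alpha^{-1}\|Q\|_{2,\beta}\le C\alpha^{\beta-\gamma}$. Thus $\mathcal A_\alpha(Q/\alpha,0)=(0,q,0)+O(\alpha^{\beta-\gamma})$, and
\[
\|\mathcal A_\alpha^{-1}(0,q,0)\|\le C\alpha^{\beta-\gamma}.
\]
On a fixed small ball, both problems are therefore fixed point equations for contractions with constant $\frac12$. Their solutions $Z$ and $\tilde Z$ are $O(\alpha^{\beta-\gamma})$.

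The bounds for $a$ follow. Near the boundary, the derivative of $u$ in the direction of $-Dd$ lies between two positive constants. The boundary condition and integration along normals give the bounds for $w$ there, and uniform convergence gives them elsewhere. Since $f>0$ and $\tr a>0$, the solutions are admissible. Lemma~\ref{lem:uniq} gives uniqueness.

Differentiating \eqref{eq:aux} along the boundary gives $|\nabla_T\tilde z|=|\nabla_T\tilde u_\alpha|\le C\alpha^{-1}$. By the contraction property and the product estimate in H\"older spaces,
\[
\|Z-\tilde Z\|\le C\|\mathcal N(\tilde z)\|_{1,\beta}\le C\|\nabla_T\tilde z\|_\infty\|\nabla_T\tilde z\|_{1,\beta}\le C\alpha^{-1+\beta-\gamma}.
\]
This is \eqref{eq:close}.

Finally, the Newton tensor of a Hessian is divergence free. By \eqref{eq:alg}, $z=u_\alpha-u_D$ solves a divergence form equation with $C^{0,\beta}$ coefficients and right-hand side $O(|z|+|\ell|)$. Its boundary values $-\alpha^{-1}(u_\alpha)_\nu$ are $O(\alpha^{-1})$ in $C^{1,\beta}$. So \cite[Theorem~8.33]{GT} gives
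\[
\|z\|_{1,\beta}\le C(\|z\|_\infty+|\ell|+\alpha^{-1}).
\]
If $\alpha(\|z\|_\infty+|\ell|)$ were unbounded, then $Z/(\|z\|_\infty+|\ell|)$ would subconverge in $C^1\times\R$ to a nonzero solution of the linearized Dirichlet problem with $\int(-u_D)^kz=0$. Lemma~\ref{lem:uniq} excludes this, and \eqref{eq:rate} follows.
\end{proof}

If $\dOm\in C^{3,\gamma}$, then difference quotients in the uniformly elliptic equation give $u_D\in C^{3,\gamma}(\bOm)$. We may then run the contraction with $\beta=\gamma$, taking for $Q$ a $C^{2,\gamma}$ extension of $q$. This proves the second assertion of Corollary~\ref{cor}.

\section{From the auxiliary problem to concavity}\label{sec:conc}

Until the last subsection, $u=\tilde u_\alpha$, $\K=\K[u]$, and $m$ is the least eigenvalue of $\K$. We work in a fixed collar of $\dOm$ in which $|Du|\ge c$ and $w<1$. There we put $e=Du/|Du|$ and $\Phi=|Du|+\alpha u$.

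\subsection{Third derivatives and a first bound}

\begin{lemma}\label{lem:third}
We have $u\in C^3(\bOm)$ and $|D^3u|\le Cw^{\beta-1}$. In the collar, $-Cw^\beta\le m\le C$. If $\xi$ is a unit eigenvector for $m$ at $x=y-d\nu(y)$, then $|u_\xi|+|\xi\cdot\nu(y)|\le Cw$.
\end{lemma}
\begin{proof}
Each $u_l$ solves $a:D^2u_l=f_l$ and is bounded in $C^{1,\beta}$. Subtracting its Taylor polynomial and using interior Schauder estimates gives $|D^3u|\le Cd^{\beta-1}$.

Extend $\Phi$ to $\bOm$ as $\varrho(Du)+\alpha u$, where $\varrho$ is smooth and $\varrho(y)=|y|$ for $|y|\ge c$. Then
\[
a:D^2\Phi=\varrho_lf_l+\varrho_{lr}a^{ij}u_{li}u_{rj}+\alpha kf,\qquad \Phi=0\ \text{ on }\dOm.
\]
Hence $\|\Phi\|_{2,\beta}\le C\alpha$. On $\dOm$ we have $(u_l)_e+\alpha u_l=\Phi_l$. This oblique problem has a $C^{2,\beta}$ solution, which is unique in $C^1(\bOm)\cap C^2(\Omega)$. By Lemma~\ref{lem:sch}, $\|u_l\|_{2,\beta}\le C\alpha$. Interpolation with $\|u\|_{2,\beta}\le C$ gives $|D^3u|\le C\alpha^{1-\beta}$. The two bounds together give the first assertion. They also show that, on $\dOm$,
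\begin{equation}\label{eq:Phi}
\begin{gathered}
D\Phi=\alpha Du+O(1),\qquad D^2\Phi=\alpha D^2u+O(\alpha^{1-\beta}),\\
\Phi_{\tau\tau}=\Phi_\nu\II[\tau]\ge0\quad\text{for tangential }\tau .
\end{gathered}
\end{equation}

Testing $\K$ on a vector orthogonal to $Du$ shows that $m\le C$, and clearly $m\ge-C$. The eigenvector equation
\begin{equation}\label{eq:eig}
D^2u\,\xi+p\,\frac{u_\xi}w\,Du=m\xi
\end{equation}
then gives $|u_\xi|\le Cw$. Since $|\nabla_Tu(y)|\le C\alpha^{-1}$, the component of $Du(x)$ orthogonal to $\nu(y)$ is $O(w)$. Hence $|\xi\cdot\nu(y)|\le Cw$. Let $\tau$ be the component of $\xi$ orthogonal to $\nu(y)$. By \eqref{eq:Phi}, $u_{\tau\tau}(y)\ge-C\alpha^{-\beta}$. Therefore $m\ge u_{\xi\xi}(x)\ge u_{\tau\tau}(y)-Cw^\beta\ge-Cw^\beta$.
\end{proof}

\subsection{A differential inequality for the least eigenvalue}
Let $e$ be a unit vector and $P=I-e\otimes e$. On positive definite matrices, $A\mapsto\sigma_2(A^{-1})/\tr(PA^{-1})$ is convex \cite[Theorem~3.1]{LMQS}, and $A\mapsto1/\tr(PA^{-1})$ is concave \cite[Appendix]{ALL}. We need these facts in infinitesimal form.

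\begin{lemma}\label{lem:ic}
Let $B>0$, $N=B-t\,e\otimes e\in\Gamma_2$ and $T=T_1(N)$. For every symmetric $Y$,
\[
\sigma_2(Y)+T:(YB^{-1}Y)\ge\frac{(T:Y)\tr(PY)}{T[e]}.
\]
\end{lemma}
\begin{proof}
Let $B_s=(B^{-1}-sB^{-1}YB^{-1})^{-1}=B+sY+s^2YB^{-1}Y+O(s^3)$. The function
\[
G(s)=\frac{\sigma_2(B_s)-\sigma_2(N)}{\tr(PB_s)}-t
\]
is convex near $0$, and $\sigma_2(B_s-te\otimes e)-\sigma_2(N)=\tr(PB_s)\,G(s)$. Compare the coefficients of $1$, $s$ and $s^2$, using $\tr(PB)=T[e]$ and $G''(0)\ge0$.
\end{proof}

The next argument is in the spirit of the viscosity proofs of constant rank theorems \cite{BIS}. The issue here is to control the coefficients as $w\to0$, without knowing the sign of $m$.

\begin{lemma}\label{lem:ineq}
Suppose a $C^2$ function $\phi$ touches $m$ from below at an interior point $x_0$ of the collar. Suppose also that $E:=|D\phi|+|\phi|/w\le C_1w^{\beta-1}$ at $x_0$. Then
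\[
a:D^2\phi\le Cw^{\beta-1}E\quad\text{at }x_0,
\]
where $C$ depends on $C_1$ but not on $\alpha$.
\end{lemma}
\begin{proof}
Let $v$ be the multiple of the transform for which $Dv=w^{-p}Du$. Then $D^2v=w^{-p}\K$, and $\chi=w^{-p}\phi$ touches the least eigenvalue of $D^2v$ from below. At $x_0$, choose a unit eigenvector $\xi$ for $m$ and put
\[
B=\K-mI\ge0,\qquad X=w^pD^2v_\xi,\qquad \zeta=w^pD\chi,\qquad \varkappa=-(1-p)\frac{u_\xi}w .
\]
Then $|\zeta|\le CE$, $|m|\le wE$ and $|\varkappa|\le C$. Let $B^+$ be the pseudoinverse of $B$.

\step{Step 1: the contact conditions.}
The matrix $D^2v-\chi I$ is nonnegative near $x_0$. At $x_0$ its first derivatives therefore vanish as quadratic forms on $\ker B$. By the symmetry of $D^3v$,
\begin{equation}\label{eq:first}
X\eta=(\xi\cdot\eta)\zeta\qquad\text{for }\eta\in\ker B.
\end{equation}
The function $(D^2v-\chi I)(x)[\xi-B^+X(x-x_0)]$ has a local minimum at $x_0$. Hence
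\begin{equation}\label{eq:second}
w^p\,a:D^2\chi\le w^p\,a:D^2v_{\xi\xi}-2a:(XB^+X).
\end{equation}

\step{Step 2: differentiating the equation.}
In both problems $\sigma_k(W)$ is constant, where
\[
W=w(x_0)^{2p-1}w^{1-2p}D^2u=w(x_0)^{2p-1}\bigl(w^{1-p}D^2v-p\,Dv\otimes Dv\bigr).
\]
Note that $W(x_0)=D^2u(x_0)$ and $D(w^{1-p})=-(1-p)Dv$. Let primes denote derivatives in the direction $\xi$ at $x_0$. The first expression for $W$ and Lemma~\ref{lem:third} give $|W'|\le Cw^{\beta-1}$. The second expression and \eqref{eq:first} give
\begin{align*}
W'&=X+\varkappa\K-\frac{pm}w(\xi\otimes Du+Du\otimes\xi),\\
W''&=w^pD^2v_{\xi\xi}+2\varkappa X-\frac{(1-p)m}w\K-\frac pw(\zeta\otimes Du+Du\otimes\zeta)-\frac{2pm^2}w\,\xi\otimes\xi .
\end{align*}
The equation yields $a:W'=0$ and $a:W''=-2(k-1)\sigma_2(W')$. Also, from $\phi=w^p\chi$,
\[
a:D^2\phi=w^p\,a:D^2\chi-\frac{2p}w\,a[Du,\zeta]-\frac{pm}w\,a:D^2u-\frac{p(1-p)m}{w^2}\,a[Du].
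\]
Insert \eqref{eq:second} and the formula for $W''$. The terms containing $a[Du,\zeta]/w$ cancel, and so do those containing $m\,a[Du]/w^2$. We are left with
\[
a:D^2\phi\le-2(k-1)\sigma_2(W')-2\varkappa\,a:X-2a:(XB^+X)+CE .
\]

Put $Y=X+\varkappa B$. Then $|Y-W'|\le CE$, so $|a:Y|\le CE$ and $|Y|\le Cw^{\beta-1}$. By \eqref{eq:first}, $YB^+B=Y-\zeta\otimes\xi$. Expanding with $X=Y-\varkappa B$, we see that the terms $\varkappa^2a:B$ cancel, and
\[
\varkappa\,a:X+a:(XB^+X)=a:(YB^+Y)+O(E).
\]
Therefore
\begin{equation}\label{eq:red}
a:D^2\phi\le-2\bigl[(k-1)\sigma_2(Y)+a:(YB^+Y)\bigr]+Cw^{\beta-1}E .
\end{equation}
For $k=1$ this completes the proof.

\step{Step 3: inverse convexity.}
Let $k=2$ and $\varepsilon>w^{1-\beta}E\ge|m|$. Apply Lemma~\ref{lem:ic} to $B+\varepsilon I$, with $N=D^2u+(\varepsilon-m)I\in\Gamma_2$. Here $a\le T\le(1+C\varepsilon)a$. By \eqref{eq:first},
\[
Y(B+\varepsilon I)^{-1}Y\le YB^+Y+\varepsilon^{-1}\zeta\otimes\zeta .
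\]
It follows that
\[
\sigma_2(Y)+a:(YB^+Y)\ge-C\bigl(\varepsilon|Y|^2+|Y|\,|a:Y|+\varepsilon^{-1}|\zeta|^2\bigr).
\]
Letting $\varepsilon\downarrow w^{1-\beta}E$, we obtain the lower bound $-Cw^{\beta-1}E$. Now use \eqref{eq:red}.
\end{proof}

\subsection{Convexity up to the boundary}

\begin{lemma}\label{lem:bdry}
Let $\xi$ be a unit eigenvector for $m$ at a boundary point where $m\le2w$. Regard $\xi$ as a constant vector. At that point,
\[
(\partial_e+\alpha)\K[\xi]\ge-C\alpha^{-\beta}.
\]
\end{lemma}
\begin{proof}
Write $\xi=\tau+s\nu$ with $\tau$ tangential. By Lemma~\ref{lem:third}, $|s|\le C\alpha^{-1}$ and $|m|\le C\alpha^{-\beta}$. By \eqref{eq:eig}, the component of $D^2u\,\xi$ orthogonal to $e$ has length at most $|m|$. Differentiating $\Phi$ twice therefore gives
\[
(\partial_e+\alpha)u_{\xi\xi}=\Phi_{\xi\xi}+O(m^2).
\]
Since $|Du|=\alpha w$ on the boundary, we also have
\[
(\partial_e+\alpha)\frac{u_\xi^2}w=\frac{2u_\xi\Phi_\xi}w=\frac{2su_\xi\Phi_\nu}w .
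\]
Now use $\Phi_{\xi\xi}=\Phi_{\tau\tau}+2s\Phi_{\xi\nu}-s^2\Phi_{\nu\nu}$ and \eqref{eq:Phi}. We obtain
\[
(\partial_e+\alpha)\K[\xi]=\Phi_{\tau\tau}+2s\alpha\Bigl(u_{\xi\nu}+p\,\frac{u_\xi u_\nu}w\Bigr)+O(\alpha^{-\beta}).
\]
The first term is nonnegative. The second equals $2s\alpha\K[\xi,\nu]=2\alpha s^2m=O(\alpha^{-1})$.
\end{proof}

\begin{proposition}\label{prop:aux}
For large $\alpha$,
\begin{equation}\label{eq:main}
\K[u]\ge c\Bigl(wI+\frac{Du\otimes Du}w\Bigr)\quad\text{on }\bOm.
\end{equation}
\end{proposition}
\begin{proof}
Let $w_\pm=w\pm w^{1+\beta/2}$. Take $\delta$ small, as specified below, and $\alpha\ge\delta^{-1}$. On $\{d\le\delta\}$ we then have $w\le C\delta$ and $w/2\le w_\pm\le2w$. By Proposition~\ref{prop:D} and \eqref{eq:basic}, there is $\varepsilon\in(0,1]$ such that $m>2\varepsilon w$ on $\{d\ge\delta\}$ for all large $\alpha$.

Let $\theta\ge0$ be least such that, on $\{d\le\delta\}$,
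\[
m\ge\phi:=\varepsilon w_+-\theta w_-=(\varepsilon-\theta)w+(\varepsilon+\theta)w^{1+\beta/2}.
\]
Suppose that $\theta>0$. Then equality holds at some $x_0$ with $d(x_0)<\delta$. At that point $m\ge-Cw^\beta$ gives $\theta\le Cw^{\beta-1}$. So $E\le C(\varepsilon+\theta)\le C_1w^{\beta-1}$, with $C_1$ independent of $\delta$ and $\alpha$.

If $x_0$ is an interior point, Lemma~\ref{lem:ineq} and a direct computation of $a:D^2\phi$ give
\[
(\varepsilon+\theta)\bigl(cw^{\beta/2-1}-C\bigr)\le a:D^2\phi\le C(\varepsilon+\theta)w^{\beta-1}.
\]
We choose $\delta$ so small that this is impossible.

If $x_0\in\dOm$, let $\xi$ be a unit eigenvector for $m(x_0)$. The function $\K[\xi]-\phi$ has a zero minimum at $x_0$, and $e$ points outward. Since $(\partial_e+\alpha)w=0$ on the boundary, Lemma~\ref{lem:bdry} gives
\[
-C\alpha^{-\beta}\le(\partial_e+\alpha)\phi=-\tfrac\beta2(\varepsilon+\theta)\alpha w^{1+\beta/2}\le-c\varepsilon\alpha^{-\beta/2}.
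\]
This is impossible for large $\alpha$. Hence $\theta=0$, and $\K\ge\varepsilon wI$ on $\bOm$.

In the collar, write a unit vector as $\xi=\tau+se$ with $\tau\perp e$. Since $u_{\tau\tau}=\K[\tau]\ge0$ and $|s|\le C|u_\xi|$,
\[
\K[\xi]\ge p\,\frac{u_\xi^2}w-C|u_\xi|\ge\frac p2\,\frac{u_\xi^2}w-Cw .
\]
A convex combination of this bound and $\K\ge\varepsilon wI$ gives \eqref{eq:main} in the collar. Elsewhere $w\ge c$, and \eqref{eq:main} is immediate.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:T} and~\ref{thm:E}}
Let $w=-\tilde u_\alpha$ and $\eta=\alpha^{\beta-\gamma}$. By \eqref{eq:basic} and \eqref{eq:close}, the function $u_\alpha-\tilde u_\alpha$ and its first two derivatives are bounded pointwise by $C\eta w$. Hence, for unit $\xi$,
\[
\bigl|\K[u_\alpha][\xi]-\K[\tilde u_\alpha][\xi]\bigr|\le C\eta\Bigl(w+\frac{(\tilde u_\alpha)_\xi^2}w\Bigr).
\]
The quantity in parentheses is comparable to the same expression formed with $u_\alpha$. Since $\eta\to0$, inequality \eqref{eq:main} holds for $u_\alpha$ as well. This gives the Hessian bounds in both theorems. The other assertions are in Propositions~\ref{prop:D} and~\ref{prop:branch}.

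Suppose now that $\Omega$ is uniformly convex. Near the boundary, a unit eigenvector $\xi$ for the least eigenvalue of $\K[u_\alpha]$ is almost tangential, by \eqref{eq:eig}. So \eqref{eq:bd} and the $C^2$ convergence give $\K[u_\alpha][\xi]\ge(u_\alpha)_{\xi\xi}\ge c$. Thus $\K[u_\alpha]\ge cI$ on $\bOm$, which completes the proof of Corollary~\ref{cor}.\qed

\section{Counterexamples}\label{sec:ex}

We use domains of revolution, that is, domains invariant under $O(n-1)$ acting on $x'$. Put $r=|x'|$. The Hessian of an invariant function $z$ is the direct sum of its $2\times2$ Hessian in the meridian plane and $(z_r/r)I_{n-2}$.

The construction rests on the unboundedness of the Hilbert transform on $L^\infty$. A small change of curvature, repeated over many scales, can change the tangential second derivative of the solution by a fixed amount.

\subsection{A perturbation that is small in \texorpdfstring{$C^2$}{C2}}

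\begin{proposition}\label{prop:pert}
Fix $\alpha>0$. Let $u$ be a smooth invariant Robin solution on a smooth uniformly convex domain of revolution $\Omega_0$. Suppose that $\nabla_Tu\ne0$ at a boundary point $y_0$ off the axis. If $k=2$, suppose also that
\begin{equation}\label{eq:small}
p\,\frac{|\nabla_Tu|^2}w<b:=(n-2)\frac{u_r}r\quad\text{at }y_0 .
\end{equation}
Then every $C^2$ neighborhood of $\Omega_0$ contains a smooth domain of revolution carrying a smooth Robin solution whose transform is not convex.
\end{proposition}
\begin{proof}
Use orthonormal meridian coordinates $(s,t)$ centered at $y_0$, in which $\Omega_0$ is locally $\{t>h_0(s)\}$ with $h_0'(0)=0$. Let $A=D^2_{s,t}u(y_0)$. For a $2\times2$ matrix $B$, put $\widehat B=B\oplus(u_r/r)(y_0)I_{n-2}$.

\step{Step 1: a model in the half-plane.}
Given $\varepsilon>0$, we construct a smooth function $Z$ on $\{t\ge0\}$ with the following properties:
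\begin{itemize}
\item $D^jZ=O(|(s,t)|^{-2-j})$ at infinity, and $|Z_{st}|\le\varepsilon$;
\item $\widehat{A+D^2Z}$ stays in a compact subset of $\Gamma_k$, and $\sigma_k(\widehat{A+D^2Z})=\sigma_k(\widehat A)$;
\item for some $s_0$,
\begin{equation}\label{eq:neg}
A_{11}+Z_{ss}(s_0,0)+p\,\frac{u_s^2}w(y_0)<0 .
\end{equation}
\end{itemize}
On the closed upper half-plane let
\[
G(\zeta)=\eta\sum_{j=0}^J(1-i2^j\zeta)^{-4}.
\]
Since $|\operatorname{Im}(1-i\zeta)^{-4}|\le C\min\{|\zeta|,|\zeta|^{-4}\}$, we have $|\operatorname{Im}G|\le C\eta$ independently of $J$. On the other hand, $G(0)=\eta(J+1)$. We choose $\eta$ small and then $J$ large.

For $k=1$ take $Z=-\operatorname{Re}\Psi(s+it)$, where $\Psi''=G$ and $\Psi$ decays at infinity.

For $k=2$, the quantity $\sigma_2(\widehat B)-\det(B+bI)$ does not depend on $B$. Also $A+bI>0$, because $T_1(\widehat A)>0$. Let $\omega^2=\det(A+bI)$ with $\omega>0$, and let $\psi_0$ be the quadratic form with Hessian $(A+bI)/\omega$. The partial Legendre transform in $s$ carries convex solutions of $\det D^2\psi=1$ to harmonic functions of $\zeta=\psi_s+it$. It carries $\psi_0$ to $\operatorname{Re}(c_0\zeta^2/2)$, with $\operatorname{Re}c_0>0$. Define $\Psi$ by
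\[
\Psi''=c_0e^G,\qquad \Psi-c_0\zeta^2/2=O(|\zeta|^{-2}).
\]
For small $\eta$, $\operatorname{Re}\Psi''$ lies between two positive constants. The inverse partial Legendre transform $\psi$ of $\operatorname{Re}\Psi$ is therefore defined on the whole half-plane, and
\[
\det D^2\psi=1,\qquad \psi_{ss}=\frac1{\operatorname{Re}\Psi''},\qquad \psi_{st}=\tan\arg\Psi'' .
\]
Take $Z=\omega(\psi-\psi_0)$. Then $|Z_{st}|\le C\eta$ and $\sigma_2(\widehat{A+D^2Z})=\sigma_2(\widehat A)>0$. Admissibility follows by continuity from infinity. At the boundary point corresponding to $\zeta=0$,
\[
A_{11}+Z_{ss}=\frac{\omega e^{-G(0)}}{\operatorname{Re}c_0}-b .
\]
So \eqref{eq:small} gives \eqref{eq:neg} for large $J$.

\step{Step 2: an approximate solution.}
Cut $Z$ off at radius $R$. Then add a multiple of $R^{-1}t\,\chi_1((s,t)/R)$, with $\chi_1$ a fixed bump function, so that the resulting function $Z_R$ satisfies $\int\partial_tZ_R(s,0)\,ds=0$. The multiple is bounded, so $D^2(Z_R-Z)\to0$ in $C^1\cap L^2$ as $R\to\infty$. Define a compactly supported function $h$ by
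\[
u_s(y_0)\,h'=\partial_tZ_R(\cdot,0).
\]
Let $\Omega_\rho$ be the domain of revolution obtained by replacing $h_0$ with $h_\rho=h_0+\rho^2h(\cdot/\rho)$. For large $R$ and small $\rho$, it lies within $C\varepsilon$ of $\Omega_0$ in $C^2$, with $C$ independent of $\varepsilon$. In particular it is uniformly convex if $\varepsilon$ is small.

Extend $u$ smoothly and invariantly, and put $X=(s,t-h_\rho(s))/\rho$. On $\partial\Omega_\rho$, the operator $\partial_\nu+\alpha$ applied to $u+\rho^2Z_R(X)$ gives
\[
\rho\bigl(u_s(y_0)h'-\partial_tZ_R\bigr)+O_R(\rho^2)=O_R(\rho^2).
\]
This defect is $\rho^2$ times a compactly supported function of $s/\rho$, all of whose derivatives are bounded in terms of $R$. So there is a compactly supported $Z'$, vanishing on $\{X_2=0\}$ and bounded in $C^3$ in terms of $R$, such that
\[
\bar u=u+\rho^2Z_R(X)+\rho^3Z'(X)
\]
satisfies the Robin condition exactly. In the modified region $D^2\bar u=\widehat{A+D^2Z_R}+O_R(\rho)$, in $C^1$ with respect to $X$. We now let $R=R(\rho)\to\infty$ so slowly that all terms $O_R(\rho)$ tend to zero.

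Fix an invariant cutoff $\chi$ that equals $1$ near the axis and $0$ near the orbit of $y_0$. For invariant functions and tensors on $\Omega_\rho$ define
\[
\|g\|_*=\rho^{-1}\|g\|_{L^2}+\rho^\beta[g]_\beta+\|\chi g\|_{0,\beta}.
\]
Away from the axis, interpolation on meridian discs of radius comparable to $\rho$ gives, for each small $\eta>0$,
\begin{equation}\label{eq:interp}
\|g\|_\infty\le\|\chi g\|_\infty+\eta\rho^\beta[g]_\beta+C_\eta\rho^{-1}\|g\|_{L^2}.
\end{equation}
It follows that $\|g\|_\infty\le C\|g\|_*$ and $\|g_1g_2\|_*\le C\|g_1\|_*\|g_2\|_*$. By Step 1, the error of $\bar u$ in the interior equation tends to zero in $\|\cdot\|_*$. In the spectral case we retain the eigenvalue of $u$ here.

\step{Step 3: a uniform linear estimate.}
Let $z$ be invariant, with $z_\nu+\alpha z=0$ on $\partial\Omega_\rho$ and, in the spectral case, $\int z=0$. Put $g=\mathcal L_{\bar u}(z,\ell)$. We claim that, for small $\rho$,
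\begin{equation}\label{eq:lin}
\|D^2z\|_*+\|z\|_*+\rho^{-1}|\ell|\le C\|g\|_* .
\end{equation}

We begin with the Miranda--Talenti argument. The coefficient matrix $\bar a$ of $\mathcal L_{\bar u}$ is $T_1$ of a matrix in a fixed compact subset of $\Gamma_2$; for $k=1$ this matrix is $I/(n-1)$. The Lorentzian property of $\sigma_2$ gives
\[
c|D^2z|^2\le C(\bar a:D^2z)^2-\sigma_2(D^2z).
\]
By Reilly's formula \cite{Reilly} and the boundary condition,
\[
2\int_{\Omega_\rho}\sigma_2(D^2z)=\int_{\partial\Omega_\rho}\bigl((\tr\II)z_\nu^2+2\alpha|\nabla_Tz|^2+\II[\nabla_Tz]\bigr)\ge0 .
\]
Hence $\|z\|_{H^2}\le C(\|g\|_{L^2}+\|z\|_{L^2}+|\ell|)$.

The last two terms can be removed by compactness. As $\rho\to0$, the domains converge in $C^1$, and $\bar a$ converges boundedly almost everywhere. A normalized sequence of counterexamples would thus converge weakly in $H^2$ to a nonzero solution of the linearized problem at $u$, with the same constraint. Such a solution is smooth, and Lemma~\ref{lem:uniq} excludes it. Therefore
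\begin{equation}\label{eq:H2}
\|z\|_{H^2}+|\ell|\le C\|g\|_{L^2}\le C\rho\|g\|_* .
\end{equation}

Next, $\rho^\beta([\bar a]_\beta+[h_\rho'']_\beta)\le C$. Apply the Schauder estimates on balls of radius comparable to $\rho$, after subtracting from $z$ its first-order Taylor polynomial at the center. Apply them also to $\chi z$, on whose support the domain and coefficients do not depend on $\rho$. We get
\begin{align*}
\rho^\beta[D^2z]_\beta&\le C\bigl(\|g\|_*+\|D^2z\|_\infty+\|z\|_{1,\beta}+|\ell|\bigr),\\
\|\chi D^2z\|_{0,\beta}&\le C\bigl(\|g\|_*+\|z\|_{1,\beta}+|\ell|\bigr).
\end{align*}
Combine these bounds with \eqref{eq:H2}, with \eqref{eq:interp} for $D^2z$, and with $\|z\|_{1,\beta}\le\eta\|D^2z\|_\infty+C_\eta\|z\|_{L^2}$. For small $\eta$ this gives \eqref{eq:lin}.

\step{Step 4: the exact solution.}
The linear problem has index zero, so \eqref{eq:lin} makes it uniformly invertible. The nonlinear terms are products of at least two factors among $D^2z$, $z$ and $\ell$, and $\|\cdot\|_*$ is an algebra norm with a uniform constant. The contraction principle yields a solution $\bar u+z$ with $\|z\|_{C^2}\to0$. It is negative and admissible, and it is smooth by Schauder theory. An eigenfunction can be renormalized afterwards. At the boundary point with $s=\rho s_0$, the quantity $\K[\bar u+z][\partial_s]$ converges to the left side of \eqref{eq:neg}. So the transform is not convex for small $\rho$.
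\end{proof}

\subsection{Stability and the proof of Theorem~\ref{thm:C}}

\begin{lemma}\label{lem:stab}
Fix $\alpha$, and let $u$ be a smooth Robin solution on a smooth convex domain $\Omega$. Let $\Omega_i\to\Omega$ in $C^2$ be convex domains carrying Robin solutions $u_i\in C^1(\overline{\Omega_i})\cap C^2(\Omega_i)$ with convex transforms. Then the transform of $u$ is convex.
\end{lemma}
\begin{proof}
Extend $u$ smoothly and let $\eta>0$ be small. For torsion, $(1+\eta)u-\eta$ and $(1-\eta)u+\eta$ are a strict subsolution and a strict supersolution on $\Omega_i$ when $i$ is large. Hence $u_i\to u$ uniformly, and the claim follows.

For eigenfunctions, normalize $\max w_i=1$. By Hopf's lemma $w_i>0$ on $\overline{\Omega_i}$. The convex function $-\log w_i$ attains its maximum at a boundary point, where its gradient is $\alpha\nu$. So its oscillation is at most $\alpha\operatorname{diam}\Omega_i$. A subsequence of $w_i$ therefore converges locally uniformly to a positive log-concave function $w_\infty$.

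For large $i$, the boundary conditions force the maximum of $w_i/(w+\eta)$ into the interior. At that point $\lambda_i(w+\eta)^k\ge\lambda w^k-o(1)$. Hence $\liminf\lambda_i\ge\lambda$. With $a=T_{k-1}(D^2u)$, \eqref{eq:G} then gives $a:D^2w_i+k\lambda w^{k-1}w_i\le o(1)$. So $\zeta_i=w_i/w$ satisfies
\[
\mathcal M\zeta_i:=a:D^2\zeta_i+\frac2w\,a[Dw,D\zeta_i]\le o(1)\ \text{ in }\Omega_i,\qquad(\zeta_i)_\nu=o(1)\ \text{ on }\partial\Omega_i .
\]
Given a ball $B\Subset\Omega$, solve a mixed boundary problem to find a smooth $\psi$ with $\mathcal M\psi>0$ on $\bOm\setminus B$ and $\psi_\nu<0$ on $\dOm$. For large $i$, the function $\zeta_i-\eta\psi$ attains its minimum in $\overline B$. Letting $i\to\infty$ and then $\eta\to0$, we see that $w_\infty/w$ attains its infimum in every closed ball. It is therefore constant, and $w$ is log-concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
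If a smooth Robin solution is constant on the boundary, then its normal derivative is a nonzero constant. The free boundary theorem of Kinderlehrer and Nirenberg \cite{KN} then shows that the boundary is analytic. So on a smooth \emph{nonanalytic} domain of revolution, $\nabla_Tu\ne0$ at some boundary point off the axis. Solutions on such domains are invariant by Lemma~\ref{lem:uniq}.

(i) The unit ball has a smooth radial solution for every $\alpha>0$. For torsion it is quadratic. For the eigenvalue problem, restrict and dilate the radial Dirichlet eigenfunction; this is possible because $|x|\,|D\varphi_D|/|\varphi_D|$ takes every positive value. By Lemma~\ref{lem:uniq} and the implicit function theorem, smooth domains of revolution that are $C^3$-close to the ball carry solutions $C^2$-close to the radial one. On their boundaries $\nabla_Tu$ is small and $u_r/r\ge c$, so \eqref{eq:small} holds when $k=2$. Choose such a domain that is not analytic and apply Proposition~\ref{prop:pert}.

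(ii) The uniformly convex $C^2$ domains of revolution containing the origin form a Baire space in the $C^2$ topology of their radial functions. Smooth nonanalytic domains are dense in it. On each of them, Proposition~\ref{prop:branch} gives a smooth solution for all large $\alpha$. On the boundary $|\nabla_Tu|^2/w=O(\alpha^{-1})$, and $u_r/r\ge c$ by \eqref{eq:bd} and the $C^2$ convergence. So Proposition~\ref{prop:pert} applies for all large $\alpha$.

Let $\mathcal O_j$ be the set of domains on which, for some $\alpha\ge j$, no solution in $C^1(\bOm)\cap C^2(\Omega)$ has a convex transform. By Proposition~\ref{prop:pert} and Lemma~\ref{lem:stab}, $\mathcal O_j$ contains a dense open set. Hence $\bigcap_j\mathcal O_j$ is dense.
\end{proof}

\section{Consequences and remarks}\label{sec:rem}

\begin{remark}[Level sets and the normal direction]
Under the hypotheses of Theorems~\ref{thm:T} and~\ref{thm:E}, the superlevel sets of $-u_\alpha$ and $-\varphi_\alpha$ are convex for large $\alpha$. Near the boundary, the gradient term in \eqref{eq:main} also gives lower bounds for the transformed Hessians in the normal direction. They are $c(d+\alpha^{-1})^{-3/2}$ and $c(d+\alpha^{-1})^{-2}$, the same rates as in \cite{SSZ}.
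\end{remark}

\begin{remark}[Optimality of the orders]
As noted in \cite{SSZ}, the rate $\alpha^{-1}$ for the solutions cannot be improved even in $C^0$, since $w\ge c\alpha^{-1}$ on $\dOm$. The Hessian bounds also have the right order when $\dOm$ contains a segment, say with direction $\tau$. Along it, both $u_\tau$ and $w$ are $O(\alpha^{-1})$, and $w\ge c\alpha^{-1}$. So the mean of $\K[u][\tau]$ over the segment is $O(\alpha^{-1})$. In particular, the factor $\sqrt{-u_\alpha}$ in Theorem~\ref{thm:T} cannot be dropped.
\end{remark}

\begin{remark}[The curvature conditions for $k=2$]\label{rem:open}
Positive mean curvature is necessary for $U\in C^2(\bOm)$, because $q\tr\II=T_1(D^2U)[\nu]>0$ on $\dOm$. For the eigenvalue problem, uniform ellipticity can fail where only one principal curvature is positive. Qiu and Yan \cite{QY} give the example $\{x_1^2+x_2^4+x_3^2<1\}$. We do not know whether Robin concavity persists in these degenerate cases. Also, for $k=2$, Theorem~\ref{thm:C}(ii) excludes solutions with convex transform but does not assert that other solutions exist in the stated class.
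\end{remark}

\end{document}
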